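\documentclass[reqno]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ueps}{\underline{\varepsilon}}
\newcommand{\wh}{\widehat}
\newcommand{\ls}{\lesssim}
\newcommand{\sM}{\mathscr M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\tF}{\mathsf F}
\newcommand{\tf}{\mathsf f}
\newcommand{\sr}{\mathsf r}
\newcommand{\be}{\bar\eta}
\newcommand{\one}{\mathbf 1}
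\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of echo-driven amplification and relaxation]
{A Short Proof of Echo-Driven Amplification and Collisional Relaxation
for the Vlasov-Poisson-Fokker-Planck System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Luo recently constructed global solutions of the Vlasov-Poisson-Fokker-Planck system with collision frequency $\nu\ll1$ which start close to the Maxwellian in a Sobolev or Gevrey norm, are amplified by plasma echoes beyond size $\nu^{-1}$ at a time of order $\nu^{-1/3}$, and then relax to equilibrium. We give a short self-contained proof of the full theorem. It uses an analytic Fourier weight whose radius shrinks at the rate of the echo cascade. With this weight the Duhamel map is a contraction in a supremum norm, globally in time. The fixed point satisfies the smoothing and decay estimates, and it inherits the growth of the linearized solution.
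\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Phase mixing damps the electric field of a plasma, but it leaves fine oscillations in the velocity distribution. A nonlinear interaction can turn these oscillations back into a field at a later time. This is a plasma echo, and a long chain of echoes can amplify a perturbation by a very large factor. Collisions erase the fine oscillations and so put an end to the chain.

Both effects are present in the Vlasov-Poisson-Fokker-Planck system on $\T^d_x\times\R^d_v$, where $\T=\R/2\pi\Z$ and $0<\nu\ll1$:
\begin{equation}\label{VPF}
\left\{\begin{aligned}
&\pa_tF+v\cdot\na_xF+E\cdot\na_vF=\nu\big(\Delta_vF+\na_v\cdot(vF)\big),\\
&E=\na_x\Delta_x^{-1}\Big(\int_{\R^d}F\,dv-1\Big),\qquad \iint F\,dv\,dx=(2\pi)^d.
\end{aligned}\right.
\end{equation}
The equilibrium is the Maxwellian $\sM(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. In the absence of a field, nonzero spatial modes are dissipated after a time $\nu^{-1/3}$, and the spatial average relaxes after a time $\nu^{-1}$.

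\underline{Collisionless damping and plasma echoes.}
The linear damping discovered by Landau \cite{Landau} was extended to the nonlinear equation by Mouhot and Villani \cite{MV}. It holds for Fourier weights $e^{\lambda\jb{k,\xi}^s}$ with $s>1/3$ by \cite{BMM,GNR}, and with $s=1/3$ by \cite{IPWW}. In weaker topologies echo chains are an obstruction. They were constructed by Bedrossian \cite{echoes} in Sobolev spaces, by Zillinger \cite{Zillinger} for a linearization around field-free waves, and by Luo \cite{LuoEcho} at a critical Gevrey-3 radius. Deng and Masmoudi \cite{DM} proved a related instability for the Couette flow.

\underline{Weak collisions and stability thresholds.}
Sobolev perturbations smaller than a small multiple of $\nu^{1/3}$ are stable; see Bedrossian \cite{Bj} for nonlinear Fokker-Planck collisions and Chaturvedi, Luk and Nguyen \cite{CLT} for Landau collisions. For Gevrey exponents $s<1/3$, the corresponding size in \cite{LY,BZZ} is $\nu^{(1-3s)/(3-3s)}$. In the other direction, Zhao and Zi \cite{ZZ} proved Sobolev norm inflation for Landau collisions and outlined a parallel construction for \eqref{VPF}. Their data have size $\nu^{1/3}(\log\frac1\nu)^p$, with $p$ depending on the Sobolev index, and their time interval ends before $\nu^{-1/3}$. Luo \cite{Luo} proved Theorem~\ref{T1} below, which covers Sobolev and Gevrey data and follows the solution for all time. The proof in \cite{Luo} adapts the method of \cite{DM}. It expands the solution to a very high order in the amplitude, tracks the echo chains generated by each term, and bounds the remainder by energy and hypocoercivity estimates.

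\underline{The present work.}
We prove the same theorem by one application of the contraction principle. The proof consists of a bilinear estimate, an upper bound for two explicit kernels, and a lower bound for the linearized chain. It needs no high-order expansion, Fourier localization estimate, Penrose resolvent, energy estimate or hypocoercivity. No result from the papers above is assumed. The ideas that we take from them are identified in Subsection~\ref{s:idea}.

\subsection{Main results}
We write $F=\sM+f$ and
\[
\theta(t)=\frac{1-e^{-\nu t}}{\nu}.
\]
Let $P_0f$ be the average of $f$ in $x$, and let $P_{\neq}f=f-P_0f$. The dimension $d\ge1$ is fixed.

\begin{thm}[{\cite[Theorem 1.1]{Luo}}]\label{T1}
Let $c=\frac13$ and $\sr=\frac1{2000}$.
\begin{enumerate}
\item Let $N\ge10^4$. If $\nu>0$ is small enough in terms of $N$, then \eqref{VPF} has a classical solution $\sM+f>0$ on $[0,\infty)$ such that
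\begin{equation}\label{initial}
\|\jb{\na}^Nf(0)\|_{L^2_{x,v}}\ls_N\nu^{\frac13}\big(\log\tfrac1\nu\big)^{\frac73},
\end{equation}
such that for some $\check T\in(c\nu^{-1/3},\nu^{-1/3})$
\begin{equation}\label{growth}
\|\jb{\na_x,\na_v+\check T\na_x}^{304}f(\check T)\|_{L^2_{x,v}}>\nu^{-1},
\end{equation}
and such that for every $t\ge0$
\begin{align}
\big\|\jb{\na_x,e^{-\nu t}\na_v+\theta(t)\na_x}^{296}e^{\sr\min\{1,\nu t\}(|\na_v|+|\na_x|t)}P_{\neq}f(t)\big\|_{L^2_{x,v}}&\le e^{-\sr\nu^{1/3}t},\label{decay}\\
\big\|\jb{\na_v}^{296}e^{\sr\min\{1,\nu t\}|\na_v|}P_0f(t)\big\|_{L^2_v}&\le e^{-\nu t}.\label{decay0}
\end{align}
\item Let $0<s<\frac13$. If $\nu>0$ is small enough in terms of $s$, then \eqref{VPF} has a classical solution $\sM+f>0$ on $[0,\infty)$ which satisfies \eqref{decay}, \eqref{decay0},
\begin{equation}\label{initial2}
\|e^{\jb{\na}^s}f(0)\|_{L^2_{x,v}}\ls\nu^{\frac{1-3s}{3-2s}},
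\end{equation}
and, for some $\check T\in(c\nu^{-1/3},\nu^{-1/3})$,
\begin{equation}\label{growth2}
\big\|e^{10c^{-1}\jb{\na_x,\na_v+\check T\na_x}^{2s/3}\log\jb{\na_x,\na_v+\check T\na_x}}f(\check T)\big\|_{L^2_{x,v}}>\nu^{-1}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}\label{r:sign}
The statement in \cite{Luo} is printed with $\na_v-\check T\na_x$ and $e^{-\nu t}\na_v-\theta(t)\na_x$. The vector fields that remove the effect of transport carry a plus sign, and they are the ones produced by the coordinate shift used there. We have therefore stated the theorem with plus signs. The version with minus signs is also true, and we prove it at the end of Section~\ref{s:proof}.
\end{rmk}

\subsection{Notations and conventions}
We put $\jb{k,\eta}=(1+|k|^2+|\eta|^2)^{1/2}$ and
\[
\wh f(k,\eta)=\frac1{(2\pi)^d}\iint f(x,v)e^{-ik\cdot x-i\eta\cdot v}\,dx\,dv,
\qquad\text{so that}\qquad
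\|f\|_{L^2_{x,v}}^2=\sum_k\int|\wh f|^2\,d\eta.
\]
For a function of $v$ alone, $\wh\vf(\eta)=\int\vf(v)e^{-i\eta\cdot v}dv$. Fix an even Schwartz function $\vf\ge0$ on $\R$ with $\wh\vf\ge0$, $\operatorname{supp}\wh\vf\subset[-\frac12,\frac12]$ and $\int\wh\vf=1$. For example, $\wh\vf$ can be the convolution of an even bump function with itself. Then
\[
\psi(y)=\wh\vf(y-\tfrac12)
\]
is a smooth probability density which vanishes outside $(0,1)$. Unless a subscript indicates otherwise, the constants $C$ and those implicit in $\ls$ and $O(\cdot)$ depend only on $\vf$ and $d$.

\subsection{Main idea of the proof}\label{s:idea}

\subsubsection{Reduction to one dimension}\label{s:1d}
Write $v=(v_1,v')$. As in \cite{Luo}, a solution with $d=1$, multiplied by the Maxwellian in $v'$, is a solution in dimension $d$. This multiplies $\wh f$ by $\one_{k'=0}e^{-|\eta'|^2/2}$. On $\{k'=0\}$, the symbols in \eqref{growth} and \eqref{growth2} are at least their one-dimensional versions. The other symbols in Theorem~\ref{T1} are at most their one-dimensional versions times $Ce^{|\eta'|}$, where $C$ also depends on $N$ in the case of \eqref{initial}. It therefore suffices to take $d=1$, provided that we gain a factor $o(1)$ as $\nu\to0$ in \eqref{decay} and \eqref{decay0}, and prove \eqref{growth} and \eqref{growth2} with $\nu^{-5/4}$ in place of $\nu^{-1}$. From now on $d=1$.

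\subsubsection{Coordinate shift}
We use the Fourier characteristics of \cite{Bj,BZZ,Luo}. Set
\[
\be(t,k,\xi)=e^{\nu t}\big(\xi-k\theta(t)\big),\qquad
S(t,\tau,k,\xi)=\exp\Big(-\nu\int_\tau^t\be(\sigma,k,\xi)^2\,d\sigma\Big).
\]
The \emph{profile} of $F$ is $\tF(t,k,\xi)=\wh F(t,k,\be(t,k,\xi))$. The \emph{density} of a profile $g$ is
\[
\rho_g(t,k)=g(t,k,k\theta(t)),\qquad k\ne0.
\]
Since $\pa_t\be=\nu\be-k$, the system \eqref{VPF} takes the form
\begin{equation}\label{profile}
\pa_t\tF+\nu\be^2\tF=-\sum_{\ell\ne0}\frac{\be(t,k,\xi)}{\ell}\,\rho_{\tF}(t,\ell)\,\tF(t,k-\ell,\xi-\ell\theta(t)).
\end{equation}
Our solutions will be $\pi$-periodic in $x$, so \emph{all spatial frequencies below are even}.

\subsubsection{Construction of the background and the perturbation}
Let $K$ be an even integer. We use the scaling of \cite{Luo}, with different constants:
\begin{equation}\label{par}
A=\nu^{-\frac13}K^{\frac23},\qquad \ueps=\frac{8K^3}{A}=8\nu^{\frac13}K^{\frac73},\qquad R=K^{\frac23}\log K.
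\end{equation}
Throughout we assume
\begin{equation}\label{ass}
K\ge K_0,\qquad \ueps\le K_0^{-1},
\end{equation}
where $K_0$ is a sufficiently large constant. Define $T$ by $\theta(T)=A/K$. Then
\begin{equation}\label{sizes}
\nu A^3=K^2,\quad A\ge K^3,\quad \nu\le K^{-7},\quad \nu^{-\frac13}\le A\le\nu^{-\frac37},\quad \theta(T)=(\nu K)^{-\frac13}\ge K^2.
\end{equation}
For $0<\eps\le\ueps e^{-2K/3}$ we take the strictly positive initial datum
\begin{equation}\label{data}
F(0)=\big(1-2\ueps\wh\vf(0)\big)\sM(v)+\ueps\vf(v)\big(2-\cos(2x-\tfrac v2)\big)+2\eps\vf(v)\cos\big(Kx+(A+\tfrac12)v\big).
\end{equation}
The first two terms form the background and the third is the high-frequency perturbation. Let $b$ and $h^{(0)}$ be their respective Fourier transforms, multiplied by $S(t,0,k,\xi)$. Both are real and even in $(k,\xi)$. The profile $b$ has the modes $0,\pm2$, the profile $h^{(0)}$ has the modes $\pm K$, and
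\begin{gather}
b(t,-2,\xi)=-\tfrac12\ueps\,\psi(\xi)S(t,0,-2,\xi),\qquad
|b(t,0,\xi)|\le(1+C\ueps)e^{-\be(t,0,\xi)^2/2},\label{b}\\
h^{(0)}(t,K,\xi)=\eps\,\psi(\xi-A)S(t,0,K,\xi).\label{h0}
\end{gather}
For the inequality in \eqref{b} we used $S(t,0,0,\xi)=e^{(\xi^2-\be^2)/2}$.

By the support of $\psi$, the density of $b$ vanishes for all $t\ge0$, and that of $h^{(0)}$ vanishes for $t\le T$. Hence $b+h^{(0)}$ solves \eqref{profile} on $[0,T]$. On $[T,\infty)$ we look for $\tF=b+h$, where
\begin{equation}\label{fixed}
h=h^{(0)}+\cL h+Q(h,h),\qquad \cL h=Q(h,b),
\end{equation}
and
\begin{equation}\label{Q}
Q(g,h)(t,k,\xi)=-\sum_{\ell\ne0}\int_T^t\frac{\be(\tau,k,\xi)}{\ell}\,\rho_g(\tau,\ell)\,h(\tau,k-\ell,\xi-\ell\theta(\tau))\,S(t,\tau,k,\xi)\,d\tau.
\end{equation}
Both parts of Theorem~\ref{T1} follow from the next proposition by a choice of $K$.

\begin{prop}\label{P1}
Assume \eqref{ass}. For some $0<\eps\le\ueps e^{-2K/3}$, there is a global classical solution $\sM+f>0$ of \eqref{VPF} with initial datum \eqref{data} and the following properties.
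\begin{enumerate}
\item There are $\check T\in(\frac13\nu^{-1/3},\nu^{-1/3})$ and an integer $k_*$ such that $k_*\check T\ge A$ and
\begin{equation}\label{P1low}
\Big(\int_0^\infty|\wh f(\check T,k_*,\eta)|^2\,d\eta\Big)^{1/2}\ge A^{-300}e^{-4R}.
\end{equation}
\item The bounds \eqref{decay} and \eqref{decay0} hold with their right-hand sides multiplied by $C(\ueps+K^{-1})$.
\end{enumerate}
\end{prop}

\subsubsection{Linear analysis}
A wave of frequency $(\ell,\xi)$ produces a density when $\ell\theta(t)=\xi$. It then interacts with the background and creates a wave in the mode $\ell-2$, with gain about $\ueps\xi/\ell^3$. For $\xi=A$ the gain is $(2K/\ell)^3$, which is at least $8$ along the whole chain. Following \cite{Luo}, we obtain a lower bound by comparing the successive echoes in $L^1$ with convolution powers of $\psi$. Backgrounds with compact Fourier support and no field are used in \cite{Zillinger,Luo}.

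Two features of \eqref{data} shorten this analysis. First, the support of $\psi$ is one-sided, so the density at frequency $\xi>0$ depends only on frequencies in $(0,\xi]$. We can thus work in the interval $[A,A+K]$ without estimating tails. Second, the Maxwellian response in the mode $k$ has norm about $k^{-2}\le\frac14$. This is the elementary smallness criterion for linear stability (see \cite{MV}), and it makes a resolvent unnecessary.

\subsubsection{Nonlinear analysis}
The main difficulty is that $Q(h,h)$ creates new frequencies, each of which starts its own chain. We control all of them with one weight. Fix a time $t\ge T$, and let $e^L$ be the gain per echo at frequency $A$ near that time. At frequency $\xi$, the gain per echo is $e^L(A/\xi)^2$, and echoes occur $|\xi|/A$ times as often. Because $e^L\ge8>e^2$,
\begin{equation}\label{idea}
\frac{|\xi|}{A}\Big(L+2\log\frac{A}{|\xi|}\Big)\le L\max\Big\{1,\frac{|\xi|}{A}\Big\}.
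\end{equation}
So a weight $e^{\lambda(t)\max\{A,|\xi|\}}$ that compensates the growth at frequency $A$ compensates it at every frequency. This weight is submultiplicative, and it is nearly sharp for the chain that we want to observe.

Decreasing analytic radii are standard in Landau damping \cite{MV,GNR}, and weights fitted to echo chains appear in \cite{BM,echoes}. Our $e^{-A\lambda(t)}$ corresponds to the envelope $B(t)$ of \cite{Luo}. Inequality \eqref{idea} replaces the comparison made there between secondary chains and the powers $B(t)^n$. What is new is to build this comparison into the norm, so that \eqref{fixed} becomes a contraction.

\subsubsection{Smoothing estimate}
The weight also contains a variant of the smoothing multiplier of \cite{Luo}, together with the enhanced-dissipation factor. Diffusion absorbs the derivative in $Q$ at the cost of a power of $\nu$, which is harmless because $h$ is very small. The rate $e^{-\nu t}$ for the zero mode comes from the vanishing of its profile at $\xi=0$.

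\subsection{Organization of the paper}
Section~\ref{s:weight} defines the norm and bounds $Q$ and $\cL$. Section~\ref{s:linear} proves the lower bound for the linearized equation. Section~\ref{s:nonlinear} constructs the nonlinear solution, and Section~\ref{s:proof} proves Proposition~\ref{P1} and Theorem~\ref{T1}. The appendix contains one elementary lemma about $S$ and the smoothing multiplier.

\section{Weighted estimates}\label{s:weight}
We show that $Q$ is bounded and that $\cL$ has norm less than one in a suitable space. Let $\beta=\frac1{50}$ and $\kappa(t)=\min\{1,\nu^{1/3}\theta(t)\}$. Define
\begin{equation}\label{defM}
\fM(t,k,\xi)=\exp\Big(\beta\nu\int_0^t|\be(\sigma,k,\xi)|\,d\sigma+\beta\nu^{\frac13}t\,\one_{k\ne0}\Big),\qquad
P(k,\xi)=\Big(1+\frac{|k|+|\xi|}{A}\Big)^{300}.
\end{equation}
Lemma~\ref{l:app} shows that, for $0\le\tau\le t$,
\begin{equation}\label{MS}
\fM(t,k,\xi)\,S(t,\tau,k,\xi)^{\frac12}\le\fM(\tau,k,\xi)\times
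\begin{cases}
e^{\kappa(t-\tau)/8-\beta\nu^{1/3}(t-\tau)},&k\ne0,\\
2,&k=0.
\end{cases}
\end{equation}
For $t\ge T$ the analytic radius is
\begin{equation}\label{lambda}
\lambda(t)=\frac1{2A}\int_0^{A/\theta(t)}\Gamma(z)\,dz,\qquad
\Gamma(z)=3\log\frac{2K}{z}+2\min\Big\{1,\frac{K^{2/3}}{z}\Big\}.
\end{equation}
The upper limit $A/\theta(t)\le K$ is the mode in resonance with the frequency $A$ at time $t$. The first term of $\Gamma$ is the logarithm of the echo gain, and the second is a margin for errors. The function $\lambda$ is positive and decreasing. On $(0,K]$ the function $\Gamma$ is decreasing and larger than $2$, and its integral is at most $8K$. Hence
\begin{equation}\label{lambdasize}
A\lambda(T)\ge K,\qquad \lambda(t)\le 4K/A\le4K^{-2}.
\end{equation}
We use the weights
\[
W=e^{\lambda(t)\max\{A,|\xi|\}}\fM P,\qquad W_0=e^{\lambda(t)|\xi|}\fM P,\qquad \omega=\min\{1,|k|+|\xi|\}.
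\]
We have $1\le W_0\le W$. Since $\be$ is linear in $(k,\xi)$, the triangle inequality gives
\begin{equation}\label{sub}
W(t,k,\xi)\le W(t,\ell,\zeta)\,W_0(t,k-\ell,\xi-\zeta).
\end{equation}

For a function $h$ on $[T,\infty)\times2\Z\times\R$, let $\|h\|$ be the least constant such that $W|h|\le\|h\|\,\omega$. Put
\[
[h]=\sup_{t\ge T,\ k\ne0}W(t,k,k\theta(t))\,|\rho_h(t,k)|,\qquad
\|h\|_{\cX}=\max\big\{[h],\,\nu\|h\|\big\}.
\]
A norm which weights the density more heavily than the distribution is also used in \cite{ZZ}. Let $\cX$ be the space of real continuous functions $h$, even in $(k,\xi)$, with $\|h\|<\infty$. Since $\nu\|h\|\le\|h\|_{\cX}\le\|h\|$, it is a Banach space.

We start with a rough bound for $Q$, in which a power of $\nu$ may be lost.

\begin{prop}[Weighted bilinear estimate]\label{p:bilinear}
Let $g\in\cX$. Let $h$ be real, continuous and even, with $W_0h$ bounded. Then $Q(g,h)\in\cX$ and
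\[
\|Q(g,h)\|\le\nu^{-\frac9{10}}\,[g]\,\sup W_0|h|.
\]
\end{prop}

\begin{proof}
For two frequencies $p,p'$ we have $P(p+p')\le2^{300}(P(p)+P(p'))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{conv}
\sum_{\ell\ne0}\frac{P(k,\xi)}{|\ell|\,P(\ell,\ell\theta(\tau))\,P(k-\ell,\xi-\ell\theta(\tau))}
\ls\sum_{\ell\ne0}\frac1{|\ell|}\Big(\frac1{P(\ell,0)}+\frac1{P(k-\ell,0)}\Big)\ls A^{\frac12}.
\end{equation}
In \eqref{Q}, move the weight from time $t$ to time $\tau$ by \eqref{MS} and the monotonicity of $\lambda$. Distribute its exponential factors as in \eqref{sub}, and treat $P$ by \eqref{conv}. When $k=0$, the factor $e^{\beta\nu^{1/3}\tau}$ in the weight of $\rho_g$ is left over. We obtain
\[
W|Q(g,h)|(t,k,\xi)\ls A^{\frac12}\,[g]\,\big(\sup W_0|h|\big)\int_T^t|\be(\tau,k,\xi)|\,S(t,\tau,k,\xi)^{\frac12}\,e^{-\beta\nu^{1/3}\tau'}\,d\tau,
\]
where $\tau'=t-\tau$ if $k\ne0$ and $\tau'=\tau$ if $k=0$.

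Since $\pa_\tau S=\nu\be^2S$, we have $\int_T^t\be^2S\,d\tau\le\nu^{-1}$. By Cauchy--Schwarz, the last displayed integral is $O(\nu^{-2/3})$. When $k=0$ it is also $O(\nu^{-1/3}|\xi|)$, because $\be=e^{\nu\tau}\xi$. So it is always $O(\nu^{-2/3}\omega)$. The estimate follows, since $A^{1/2}\nu^{-2/3}\le\nu^{-37/42}$ and $\frac{37}{42}<\frac9{10}$. Continuity of $Q(g,h)$ follows by dominated convergence, and evenness by the substitution $\ell\mapsto-\ell$.
\end{proof}

The density of $\cL g$ has to be estimated without loss. By evenness we may take $k\ge2$. Put $\xi=k\theta(t)$ in \eqref{Q}. The mode $+2$ of $b$ does not contribute, because it is supported in negative velocity frequencies and $\xi-(k-2)\theta(\tau)\ge0$. The modes $-2$ and $0$ give
\begin{equation}\label{split}
\rho_{\cL g}=\cE\rho_g-\cH\rho_g,
\end{equation}
where $\cE$ and $\cH$ are as follows. With $\eta=\be(\tau,k,\xi)=k\theta(t-\tau)$,
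\begin{equation}\label{H}
\cH\rho(t,k)=\frac1k\int_T^t\rho(\tau,k)\,\eta\,b(\tau,0,e^{-\nu\tau}\eta)\,S(t,\tau,k,\xi)\,d\tau.
\end{equation}
In the echo term we set $\ell=k+2$ and change variables from $\tau$ to $y=\xi-\ell\theta(\tau)$. Then $\be(\tau,k,\xi)=e^{\nu\tau}(2\theta(\tau)+y)$, and \eqref{b} gives
\begin{equation}\label{E}
\cE\rho(t,k)=\int_0^1\rho(\tau,\ell)\,G\,\psi(y)\,dy,\qquad
G=\frac{\ueps}{\ell^2}\Big(\theta(\tau)+\frac y2\Big)e^{2\nu\tau}S(\tau,0,-2,y)\,S(t,\tau,k,\xi).
\end{equation}
Here $\rho$ is extended by zero to $\tau<T$. The next proposition is the central estimate of the paper.

\begin{prop}[Weighted density estimate]\label{p:density}
For $g\in\cX$ we have $[\cL g]\le(1-K^{-1})[g]$.
\end{prop}

\begin{proof}
We bound the two terms of \eqref{split} separately and then add the bounds. Let $\rho=\rho_g$ with $[g]\le1$. Fix $t\ge T$ and $k\ge2$, and let $\xi=k\theta(t)$.

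\underline{Step 1: The homogeneous background.}
In \eqref{H} we have $\xi-k\theta(\tau)=e^{-\nu\tau}\eta$. By \eqref{defM} and \eqref{lambdasize},
\[
W_0(\tau,0,e^{-\nu\tau}\eta)\le e^{(\lambda(\tau)+\beta+300/A)\eta}\le e^{2\beta\eta}\le e^{\beta+\beta\eta^2}.
\]
So \eqref{MS} and \eqref{sub} yield
\[
W(t,k,\xi)S(t,\tau,k,\xi)\le e^{\frac18-\nu(t-\tau)}\,e^{\beta+\beta\eta^2}\,W(\tau,k,k\theta(\tau)).
\]
Since $|d\eta|=ke^{-\nu(t-\tau)}d\tau$, we deduce from \eqref{b} that
\begin{equation}\label{Hbound}
W(t,k,\xi)|\cH\rho(t,k)|\le\frac{(1+C\ueps)e^{\frac18+\beta}}{k^2}\int_0^\infty\eta\,e^{-(\frac12-\beta)\eta^2}d\eta
=\frac{(1+C\ueps)e^{\frac18+\beta}}{(1-2\beta)k^2}\le\frac{3}{2k^2}.
\end{equation}

\underline{Step 2: The echo.}
Fix $y\in[0,1]$ in \eqref{E} for which $\tau\ge T$, and set
\[
\zeta=\ell\theta(\tau)=\xi-y,\qquad z=\frac{A}{\theta(\tau)}\le K,\qquad L=3\log\frac{2K}z>2,\qquad q=\max\Big\{1,\frac A\zeta\Big\}.
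\]
By \eqref{par} and \eqref{sizes},
\begin{equation}\label{ident}
\frac{\ueps\,\theta(\tau)}{\ell^2}=e^L\Big(\frac A\zeta\Big)^2\le e^{L+2(q-1)}\le e^{qL},\qquad
\Gamma(z)=L+2\kappa(\tau),\qquad \kappa(\tau)\ge K^{-\frac13}.
\end{equation}
We have $z-A/\theta(t)=A(\ell/\zeta-k/\xi)\ge2A/\zeta$. Since $\Gamma$ is decreasing and $\xi\ge\zeta$, it follows that
\begin{equation}\label{drop}
\big(\lambda(\tau)-\lambda(t)\big)\max\{A,\xi\}\ge\frac{\Gamma(z)}{\zeta}\max\{A,\zeta\}=q\,\Gamma(z).
\end{equation}
Also $\theta(t-\tau)\le\theta(t)=(\ell\theta(\tau)+y)/k\le3\theta(\tau)$, so $\kappa(t-\tau)\le3\kappa(\tau)$. Hence \eqref{MS}, \eqref{drop} and \eqref{sub} give
\[
W(t,k,\xi)S(t,\tau,k,\xi)\le e^{-q\Gamma(z)+\frac38\kappa(\tau)}\,W(\tau,\ell,\zeta)\,W_0(\tau,-2,y).
\]
By \eqref{MS} on $[0,\tau]$, together with \eqref{sizes}, \eqref{lambdasize} and $2\nu\le\beta\nu^{1/3}$,
\[
\Big(1+\frac{y}{2\theta(\tau)}\Big)e^{2\nu\tau}\,W_0(\tau,-2,y)\,S(\tau,0,-2,y)\le e^{CK^{-2}+\frac18\kappa(\tau)}\le e^{\frac58\kappa(\tau)}.
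\]
Multiplying the last two inequalities and using \eqref{ident}, we find
\[
\frac{W(t,k,\xi)}{W(\tau,\ell,\zeta)}\,G\le e^{qL-q\Gamma(z)+\kappa(\tau)}\le e^{-q\kappa(\tau)}.
\]

\underline{Step 3: Conclusion.}
Since $q\ge1$, $q\theta(\tau)\ge A/\ell$ and $\ell\le2k$, we have $q\kappa(\tau)\ge\min\{1,K^{2/3}/\ell\}\ge2/k$. Therefore $q\kappa(\tau)\ge m$, where $m=\max\{2/k,K^{-1/3}\}\le1$. Using $\int\psi=1$ and \eqref{Hbound}, we conclude that
\[
W(t,k,\xi)|\rho_{\cL g}(t,k)|\le e^{-m}+\frac3{2k^2}\le1-\frac m2+\frac{3m^2}8\le1-\frac m8\le1-\frac1K.\qedhere
\]
\end{proof}

By \eqref{MS} we have $\fM|b|\le2|b(0)|\ls e^{-\xi^2/2}\one_{|k|\le2}$, and so $\sup W_0|b|\ls1$. Proposition~\ref{p:bilinear} then gives $\nu\|\cL g\|\le\frac12[g]$. It also gives $\|Q(g,h)\|\le\nu^{-1}[g]\|h\|$ for $g,h\in\cX$. Together with Proposition~\ref{p:density}, this proves
\begin{equation}\label{ops}
\|\cL g\|_{\cX}\le(1-K^{-1})\|g\|_{\cX},\qquad
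\|Q(g,h)\|_{\cX}\le\nu^{-2}\|g\|_{\cX}\|h\|_{\cX}.
\end{equation}

\section{Linear analysis}\label{s:linear}
We now fix the amplitude of the perturbation and show that the linearized solution almost attains the bound allowed by the weight. Set
\begin{equation}\label{delta}
\delta=A^{-300}e^{-2R},\qquad \eps=\delta\,e^{K/3-A\lambda(T)}.
\end{equation}
By \eqref{lambdasize}, $\eps\le\delta e^{-2K/3}\le\ueps e^{-2K/3}$, as required.

For $A\le\xi\le A+1$ we have $\log\fM(T,K,\xi)\ls\nu TA+\nu^{1/3}T\ls1$, and hence $W(T,K,\xi)\ls e^{A\lambda(T)}$. Formula \eqref{Sformula} and $\nu A^3=K^2$ give $S(T,0,K,\xi)\ls e^{-K/3}$. By \eqref{MS}, the value of $W|h^{(0)}|$ at any time $t\ge T$ is at most twice its value at time $T$. Thus
\begin{equation}\label{h0norm}
\|h^{(0)}\|_{\cX}\le\|h^{(0)}\|\ls\delta.
\end{equation}
By \eqref{ops}, the linearized equation $h^{(1)}=h^{(0)}+\cL h^{(1)}$ has the solution $h^{(1)}=\sum_{n\ge0}\cL^nh^{(0)}\in\cX$.

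Let $k_*$ be the least even integer with $k_*\ge2K^{2/3}$, and define $\check T$ and $J$ by
\[
k_*\theta(\check T)=A,\qquad J=[A,A+K].
\]
Then $\check T>T$, $k_*\check T\ge A$, and $\nu^{1/3}\check T=\frac12+O(K^{-2/3})$.

\begin{prop}[Lower bound along the echo chain]\label{p:lower}
We have $\|h^{(1)}(\check T,k_*,\cdot)\|_{L^1(J)}\ge\frac12\delta e^{-3R/2}$.
\end{prop}

\begin{proof}
Let $\rho=\rho_{h^{(1)}}$, so that $\rho=\rho_{h^{(0)}}+\cE\rho-\cH\rho$ on the positive modes. For $k>0$ we have
\begin{equation}\label{support}
\rho(t,k)=0\qquad\text{if $k>K$ or $k\theta(t)\le A$.}
\end{equation}
Indeed, the density of $h^{(0)}$ has this property. It is preserved by $\cL$, because \eqref{H} and \eqref{E} only involve points $(\tau,k')$ with $k'\ge k$ and $k'\theta(\tau)\le k\theta(t)$.

\underline{Step 1: One transfer.}
For $k_*\le k\le K$ we define amplitudes $B_k$ and functions $\chi_k$ by
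\[
B_K=\eps e^{-K/3},\qquad B_k=\Big(\frac{2K}{k+2}\Big)^3\exp\Big(-\frac{4K^2}{3k(k+2)^2}\Big)B_{k+2},
\]
\[
\chi_K=\psi(\cdot-A),\qquad \chi_k=\psi*\chi_{k+2}.
\]
Each $\chi_k$ is a probability density supported in $J$. For $\xi\in J$ let $t$ be given by $k\theta(t)=\xi$; then $T\le t\le\nu^{-1/3}$. Set
\[
u_k(\xi)=\frac{\rho(t,k)}{B_k},\qquad w_k(\xi)=\frac{(\rho_{h^{(0)}}+\cE\rho)(t,k)}{B_k},
\]
and extend both functions by zero outside $J$. We write $\|\cdot\|_1$ for the norm of $L^1(J)$.

In \eqref{H} substitute $y=e^{-\nu\tau}\eta=\xi-k\theta(\tau)$. By \eqref{b} and \eqref{support}, for $\xi\in J$,
\[
|u_k-w_k|(\xi)\ls k^{-2}\int_0^\infty|u_k(\xi-y)|\,ye^{-y^2/2}\,dy.
\]
Consequently
\begin{equation}\label{uw}
\|u_k-w_k\|_1\ls k^{-2}\|u_k\|_1.
\end{equation}

For $k=K$ the echo term vanishes, and \eqref{h0} and \eqref{Sformula} give $w_K=(1+O(K^{-2}))\chi_K$. For $k<K$ only the echo term is present in $w_k$. By \eqref{support}, only values of $y$ with $\ell\theta(\tau)=\xi-y\in J$ contribute to \eqref{E}. For these, \eqref{sizes} gives $2\theta(\tau)+y=\frac{2A}\ell(1+O(K^{-2}))$ and $e^{2\nu\tau}=1+O(K^{-2})$. Since $K^2\le k^3$, formula \eqref{Sformula} gives
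\begin{align*}
-\log\big(S(\tau,0,-2,y)S(t,\tau,k,\xi)\big)
&=(1+O(\nu^{\frac23}))\,\nu\Big[\Big(\frac16+\frac1{3k}\Big)(2\theta(\tau)+y)^3-\frac{y^3}6\Big]\\
&=\frac{4K^2}{3k\ell^2}+O(K^{-2}).
\end{align*}
Hence $G=(1+O(K^{-2}))B_k/B_{k+2}$, and
\begin{equation}\label{wu}
\|w_k-\psi*u_{k+2}\|_1\ls K^{-2}\|u_{k+2}\|_1.
\end{equation}

\underline{Step 2: Iteration.}
Let $D_k=\|u_k-\chi_k\|_1$, which is finite because $\rho$ is bounded, and let $D_{K+2}=0$. Step~1 yields
\[
D_k\le D_{k+2}+CK^{-2}(1+D_{k+2})+Ck^{-2}(1+D_k).
\]
Since $k_*$ is large, this implies $1+D_k\le e^{C/k^2}(1+D_{k+2})$ with a larger $C$. So $D_k\ls1/k_*$ for all $k_*\le k\le K$. By \eqref{wu} we get $\|w_{k_*}-\chi_{k_*}\|_1\ls1/k_*$, and in particular $\|w_{k_*}\|_1\ge\frac12$.

\underline{Step 3: The profile at time $\check T$.}
Let $\xi\in J$ and $k_*\theta(t)=\xi$, so that $t\ge\check T$. Since $k_*\ne K$, we have $h^{(1)}(\check T,k_*,\xi)=Q(h^{(1)},b)(\check T,k_*,\xi)$. The terms $\ell=k_*-2$ and $\ell=k_*$ of \eqref{Q} vanish by \eqref{support}. In the term $\ell=k_*+2$, the factor $b(\tau,-2,\xi-\ell\theta(\tau))$ is zero for $\tau\ge\check T$, because then $\xi-\ell\theta(\tau)\le K-2A/k_*<0$. It follows that
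\[
S(t,\check T,k_*,\xi)\,h^{(1)}(\check T,k_*,\xi)=\cE\rho(t,k_*)=B_{k_*}w_{k_*}(\xi).
\]
As $S\le1$, we obtain $\|h^{(1)}(\check T,k_*,\cdot)\|_1\ge\frac12B_{k_*}$.

It remains to compare $B_{k_*}$ with $\delta=B_Ke^{A\lambda(T)}$. For sums over even integers,
\[
\sum_{k_*<\ell\le K}3\log\frac{2K}{\ell}\ge\frac32\int_{k_*+2}^K\log\frac{2K}z\,dz,\qquad
\sum_{k\ge k_*}\frac{K^2}{k^3}\ls K^{\frac23}.
\]
Comparing with \eqref{lambda}, we conclude that
\begin{align*}
\log\frac{\delta}{B_{k_*}}
&\le\frac32\int_0^{k_*+2}\log\frac{2K}z\,dz+\int_0^K\min\Big\{1,\frac{K^{2/3}}z\Big\}\,dz+O(K^{\frac23})\\
&=R+\frac R3+O(K^{\frac23})\le\frac{3R}2.\qedhere
\end{align*}
\end{proof}

\section{The nonlinear solution and bounds for the error term}\label{s:nonlinear}
We first solve \eqref{fixed} on $[T,\infty)$. We then check that the resulting profile defines a positive classical solution.

\begin{prop}[Global fixed point]\label{p:fixed}
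Equation \eqref{fixed} has a solution $h\in\cX$ with
\[
\|h\|\ls KA^3\delta,\qquad \|h-h^{(1)}\|\ls K^3A^9\delta^2.
\]
\end{prop}

\begin{proof}
Consider the closed ball in $\cX$ with center $0$ and radius $2K\|h^{(0)}\|_{\cX}$. By \eqref{h0norm} this radius is $O(K\delta)$. By \eqref{ops} and $\nu^{-1}\le A^3$, the right-hand side of \eqref{fixed} has on this ball a Lipschitz constant at most
\[
1-K^{-1}+CKA^6\delta\le1-(2K)^{-1}.
\]
It sends $0$ to $h^{(0)}$, so it maps the ball into itself and has a fixed point $h$. Moreover $h-h^{(1)}=(1-\cL)^{-1}Q(h,h)$, and hence $\|h-h^{(1)}\|_{\cX}\le KA^6\|h\|_{\cX}^2$. Both bounds now follow from $\|\cdot\|\le A^3\|\cdot\|_{\cX}$.
\end{proof}

Extend $h$ by $h^{(0)}$ on $[0,T]$, and put $\tF=b+h$.

\begin{lem}\label{l:classical}
The function $\tF$ is the profile of a strictly positive classical solution of \eqref{VPF} on $[0,\infty)$ with initial datum \eqref{data}.
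\end{lem}

\begin{proof}
In this proof constants may depend on $\nu$, on $K$ and on a bounded time interval. The function $\tF$ is continuous and $O(\jb{k,\xi}^{-300})$. Its density vanishes on $[0,T]$, so by \eqref{fixed} it is $C^1$ in $t\ge0$ and solves \eqref{profile}. By \eqref{conv}, $\pa_t\tF=O(\jb{k,\xi}^{-298})$. Define
\[
F(t,x,v)=\frac{e^{\nu t}}{2\pi}\sum_k\int\tF(t,k,\xi)\,e^{ikx+i\be(t,k,\xi)v}\,d\xi,\qquad
E(t,x)=\sum_{\ell\ne0}\frac{\rho_{\tF}(t,\ell)}{i\ell}\,e^{i\ell x}.
\]
These functions are real. They are continuous and bounded, as are their derivatives of order at most two in $(x,v)$. Differentiating under the integral and using $\pa_t\be=\nu\be-k$, we see that $F$ is $C^1$ in time and that $(F,E)$ solves the first equation of \eqref{VPF}.

Fix $t$, let $Z$ be a Brownian motion, and solve
\[
dX_\sigma=-V_\sigma\,d\sigma,\qquad
dV_\sigma=\big(\nu V_\sigma-E(t-\sigma,X_\sigma)\big)d\sigma+\sqrt{2\nu}\,dZ_\sigma,\qquad (X_0,V_0)=(x,v).
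\]
By It\^o's formula, $e^{\nu\sigma}F(t-\sigma,X_\sigma,V_\sigma)$ is a martingale. This gives the Feynman--Kac representation
\[
F(t,x,v)=e^{\nu t}\,\mathbb E\,F(0,X_t,V_t)>0.
\]
All moments of $V_t-e^{\nu t}v$ are bounded uniformly in $(x,v)$, and $F(0)$ decays faster than any power of $v$. So the same decay holds for $F(t)$. Therefore $\int F\,dv$ is continuous, and its Fourier coefficients are $\tF(t,\ell,\ell\theta(t))$. Its mean is $\tF(t,0,0)=1$. Thus $E$ is the self-consistent field.
\end{proof}

\section{Proof of the instability and relaxation results}\label{s:proof}
We translate the bounds on the profile into the original variables, and then choose $K$.

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $\sM+f$ be the solution given by Lemma~\ref{l:classical}, and let $\tf$ be the profile of $f$.

\underline{Proof of (1).}
On the mode $k_*$ we have $\tf=h$. Since $W\ge1$, Propositions~\ref{p:lower} and~\ref{p:fixed} and \eqref{delta} give
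\[
\|\tf(\check T,k_*,\cdot)\|_{L^1(J)}\ge\tfrac12\delta e^{-3R/2}-CK^4A^9\delta^2\ge\tfrac14\delta e^{-3R/2}.
\]
So the $L^2(J)$ norm is at least $\frac14K^{-1/2}\delta e^{-3R/2}\ge A^{-300}e^{-4R}$. The substitution $\eta=\be(\check T,k_*,\xi)=e^{\nu\check T}(\xi-A)$ gives \eqref{P1low}.

\underline{Proof of (2).}
We claim that for all $t\ge0$,
\begin{equation}\label{Phi}
\fM|\tf|\ls\omega\Phi,\qquad\text{where}\quad
\Phi(k,\xi)=\ueps\,e^{-\xi^2/2}\one_{|k|\le2}+\frac{1}{KA^{297}P(k,\xi)}.
\end{equation}
Indeed, $\tf-h$ equals $S(t,0,k,\xi)$ times its initial value. That value is $O(\ueps\,\omega\,e^{-\xi^2/2}\one_{|k|\le2})$, since its zero mode is $2\ueps(\wh\vf(\xi)-\wh\vf(0)e^{-\xi^2/2})$. So this part is controlled by \eqref{MS}. For $h$ we use Proposition~\ref{p:fixed} when $t\ge T$, and we use \eqref{h0}, \eqref{MS} and $\eps\le\delta$ when $t\le T$. This proves \eqref{Phi}. Since $\sum_k\int(1+(|k|+|\xi|)/A)^{-8}d\xi\ls A^2$, we have
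\begin{equation}\label{Phinorm}
\sup\Phi+\|\jb{k,\xi}^{296}\Phi\|_{\ell^2_kL^2_\xi}\ls\ueps+K^{-1}.
\end{equation}

Write $\eta=\be(t,k,\xi)$. Then $d\eta=e^{\nu t}d\xi$, and the symbol of $e^{-\nu t}\pa_v+\theta(t)\pa_x$ is $i\xi$. By \eqref{Mlow}, \eqref{Phi} and \eqref{Phinorm}, the left-hand side of \eqref{decay} is at most
\begin{equation}\label{spare}
C(\ueps+K^{-1})\,e^{\nu t/2-\beta\nu^{1/3}t}\le C(\ueps+K^{-1})\,e^{-2\sr\nu^{1/3}t}.
\end{equation}
On the zero mode, $\eta=e^{\nu t}\xi$. If $\nu t\le1$, then $\jb{\eta}\le e\jb{\xi}$, and the same three estimates bound the left-hand side of \eqref{decay0} by $C(\ueps+K^{-1})$. If $\nu t\ge1$, they give, since $\omega\le e^{-\nu t}|\eta|$,
\[
|\wh f(t,0,\eta)|\ls(\ueps+K^{-1})\,e^{-\nu t}|\eta|\,e^{-2\sr|\eta|}.
\]
We multiply by $\jb{\eta}^{296}e^{\sr|\eta|}$ and take the $L^2$ norm to conclude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
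In both cases below, $K\to\infty$ and $\ueps\to0$ as $\nu\to0$. So \eqref{ass} holds for small $\nu$, and Proposition~\ref{P1} gives a positive global solution. It satisfies \eqref{decay} and \eqref{decay0} with the factor $o(1)$ required in Subsection~\ref{s:1d}. By \eqref{data},
\begin{equation}\label{f0}
|\wh f(0,k,\eta)|\ls\ueps\,e^{-\eta^2/2}\one_{|k|\le2}+\ueps\,e^{-2K/3}\one_{|k|=K}\one_{A\le|\eta|\le A+1},
\end{equation}
and $\jb{k,\eta}\le2A$ on the support of the second term. On the region of integration in \eqref{P1low} we have
\begin{equation}\label{symbol}
\jb{k_*,\eta+k_*\check T}\ge A.
\end{equation}

\underline{Sobolev initial data.}
Let $K$ be the least even integer with $K\ge N\log\frac1\nu$. Then $\ueps\ls_N\nu^{1/3}(\log\frac1\nu)^{7/3}$. Since $(2A)^N\le\nu^{-N/2}\le e^{K/2}$, the bound \eqref{f0} gives \eqref{initial}. For fixed $N$ we have $R=o(\log\frac1\nu)$. By \eqref{P1low} and \eqref{symbol}, the norm in \eqref{growth} is at least $A^4e^{-4R}\ge\nu^{-4/3}e^{-4R}$. This exceeds $\nu^{-5/4}$ for small $\nu$.

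\underline{Gevrey initial data.}
Let $Y=\nu^{-s/(3-2s)}$, and let $K$ be the least even integer with $K\ge3Y$. For small $\nu$ we have $K\le4Y$, so
\[
\ueps\ls\nu^{\frac13}Y^{\frac73}=\nu^{\frac{1-3s}{3-2s}}.
\]
Moreover $A^s=Y(K/Y)^{2s/3}$ lies between $Y$ and $4^{2/9}Y\le\frac32Y$. Hence $2A^s\le K\le4A^s$. The first inequality gives $(2A)^s\le2^{-2/3}K\le\frac23K$, so \eqref{f0} implies \eqref{initial2}. The second, together with $K^3\le A$, gives $R\le\frac13\,4^{2/3}A^{2s/3}\log A\le A^{2s/3}\log A$. Since $10c^{-1}=30$, \eqref{P1low} and \eqref{symbol} show that the norm in \eqref{growth2} is at least
\[
A^{-300}\exp\big(26A^{2s/3}\log A\big)\ge A^4>\nu^{-5/4}
\]
when $\nu$ is small in terms of $s$.
\end{proof}

\begin{proof}[Proof of the version with minus signs in Remark~\ref{r:sign}]
Here transport alone produces the growth. Take the datum \eqref{data} with $\eps=0$ and with $\ueps$ replaced by $\nu^{100}$. It satisfies \eqref{initial} and \eqref{initial2}. Its free evolution $b$ solves \eqref{profile}, and it gives a positive classical solution as in Lemma~\ref{l:classical}. The bound \eqref{Phi} holds with $\Phi=\nu^{100}e^{-\xi^2/2}\one_{|k|\le2}$, and \eqref{decay0} follows as before.

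The nonzero modes are supported in $|k|=2$, $|\xi|\le1$. There the symbol of $e^{-\nu t}\pa_v-\theta(t)\pa_x$ has modulus $|\xi-2k\theta(t)|\le1+4t$. As in \eqref{spare}, the norm in \eqref{decay} with the minus sign is at most
\[
C\nu^{100}\jb{t}^{296}e^{-2\sr\nu^{1/3}t}\ls\nu^{\frac43}e^{-\sr\nu^{1/3}t}.
\]
Finally take $\check T=\frac12\nu^{-1/3}$, $k=-2$ and $0\le\xi\le1$. Then $\be-k\check T\ge\nu^{-1/3}$, and $S(\check T,0,-2,\xi)\gtrsim1$ by \eqref{Sformula}. So the norm in \eqref{growth} with the minus sign is $\gtrsim\nu^{100-304/3}=\nu^{-4/3}$. For $\nu$ small in terms of $s$, the symbol in \eqref{growth2} is larger on this region, and the same lower bound holds. The passage to dimension $d$ is unchanged.
\end{proof}

\appendix
\section{Properties of the multiplier and the semigroup}
We prove the three facts about $\fM$ and $S$ that were used above.

\begin{lem}\label{l:app}
Let $\nu$ be small, $k\in2\Z$, $\xi\in\R$ and $0\le\tau\le t$.
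\begin{enumerate}
\item The propagation bound \eqref{MS} holds.
\item We have
\begin{equation}\label{Mlow}
\log\fM(t,k,\xi)\ge2\sr\min\{1,\nu t\}\big(|\be(t,k,\xi)|+|k|t\big)+\beta\nu^{\frac13}t\,\one_{k\ne0}.
\end{equation}
\item If $k\ne0$ and $t\le\nu^{-1/3}$, then
\begin{equation}\label{Sformula}
-\log S(t,\tau,k,\xi)=\big(1+O(\nu^{\frac23})\big)\frac{\nu}{3k}\Big[\big(\xi-k\theta(\tau)\big)^3-\big(\xi-k\theta(t)\big)^3\Big].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We omit the arguments $(k,\xi)$, and put $u=t-\tau$ and $I=\nu\int_\tau^t\be^2=-\log S(t,\tau)$. For $a\ge0$, the definition of $\be$ gives
\begin{equation}\label{flow}
\be(\sigma)=e^{-\nu a}\be(\sigma+a)+k\theta(a).
\end{equation}
Take $a=u/2$, integrate over $\tau\le\sigma\le\tau+u/2$, and use $\theta(u)\le2\theta(u/2)$. This yields
\begin{equation}\label{L1}
|k|\,u\,\theta(u)\le4\int_\tau^t|\be|.
\end{equation}

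\underline{Proof of (1).}
Let $|k|\ge2$. By \eqref{L1} and Cauchy--Schwarz, $\nu u\theta(u)^2\le4I$. If $\kappa(u)=1$, this gives $\nu^{1/3}u\le4I$. If $\kappa(u)<1$, then $e^{-\nu u}=1-\nu\theta(u)\ge\frac12$, so $u\le2\theta(u)$. In both cases $\nu^{1/3}u\le4I+2\kappa(u)$. Using $|\be|\le\be^2+1$, we obtain
\[
\log\frac{\fM(t)}{\fM(\tau)}+\beta\nu^{\frac13}u\le\beta I+3\beta\nu^{\frac13}u\le13\beta I+6\beta\kappa(u)\le\frac I2+\frac{\kappa(u)}8.
\]
Now let $k=0$, and put $m=|\be(t)|-|\be(\tau)|=\nu\int_\tau^t|\be|$. Then $I=\frac12(\be(t)^2-\be(\tau)^2)\ge m^2/2$. Hence $\log(\fM(t)/\fM(\tau))-I/2\le\beta m-m^2/4\le\beta^2<\log2$.

\underline{Proof of (2).}
By \eqref{flow}, $e^{-\nu(t-\sigma)}|\be(t)|\le|\be(\sigma)|+|k|\theta(t)$ for $0\le\sigma\le t$. Integrating in $\sigma$ and using \eqref{L1} with $\tau=0$, we get
\[
\theta(t)\big(|\be(t)|+|k|t\big)\le\int_0^t|\be|+2|k|t\theta(t)\le9\int_0^t|\be|.
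\]
The claim follows from $\nu\theta(t)\ge\frac12\min\{1,\nu t\}$ and $\beta/18\ge2\sr$.

\underline{Proof of (3).}
We have $I=\nu\int_\tau^te^{3\nu\sigma}(\xi-k\theta(\sigma))^2\theta'(\sigma)\,d\sigma$, and $e^{3\nu\sigma}=1+O(\nu^{2/3})$ for $\sigma\le\nu^{-1/3}$.
\end{proof}

\end{document}
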